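\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\A}{{\hat{\mathcal A}}}
\newcommand{\Lh}{{\hat L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ga}{\mathsf{a}}

\begin{document}

\title{Action-Angle Method for Volume of\\ Domain-Wall and Vortex Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Action-angle coordinates are constructed, at finite gauge coupling, on a dense open subset of the moduli space of BPS domain-walls in $U(N_c)$ gauge theory with $N_f$ flavors on an interval. The actions fill a convex polytope, which is a configuration space of rigid rods. This proves the determinant formula of Ohta, Sakai and Yoshida, whose signs had been assumed, and extends it to the equivariant volume. We obtain the sharp bound for the existence of the walls and the strong coupling duality in every topological sector. At finite coupling, dual moduli spaces need not be homeomorphic. We also show that the moduli space of vortices on a sphere has action-angle coordinates, with the polytope of periodic domain-walls. This T-duality gives the exact equation of state of the non-Abelian vortex gas for all $N_c\le N_f$ and all densities below the Bradlow bound.
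\end{abstract}

\section{Introduction}

Slowly moving Bogomol'nyi-Prasad-Sommerfield (BPS) solitons behave as a free particle on their moduli space. Their classical partition function is therefore proportional to the volume of that space. For Abelian vortices the volume is known exactly, and it leads to an exact equation of state \cite{Manton,MN}.

In non-Abelian theories the metric is rarely available, and volumes have mostly been computed by localization of path integrals. Vortices were treated in this way in \cite{MOS}. Ohta, Sakai and Yoshida \cite{OSY} applied the method to domain-walls on an interval and proposed that the volume is a determinant. The signs which turn their sum over permutations into a determinant were assumed, and their derivation was left open. The proposal passed several tests. It agrees with a rigid-rod approximation for three flavors. It respects the strong coupling duality $N_c\leftrightarrow N_f-N_c$ \cite{INOS} in the maximal sectors and in one further example. Its periodic version reproduces the volumes of up to four $U(2)$ local vortices on a sphere.

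Subsequent work has concentrated on vortices. Okonek and Teleman \cite{OT} gave a rigorous algorithm for the volume when $N_c=N_f$ and the area is large. Ohta and Sakai \cite{OS} obtained the integration contours of the localization formula from a supersymmetric theory. They also summed over the vorticity, ignoring the Bradlow bound, in terms of roots of a transcendental equation, and extracted the leading term at large area. As far as we know, the equation of state of non-Abelian local vortices has been determined only up to the second virial coefficient. This coefficient was found by Eto et al.\ \cite{Eto}, who introduced the rod picture.

In this paper, we determine the symplectic structure which lies behind these volumes. Our main result is that, after a closed set of measure zero is removed, the moduli space of domain-walls is symplectomorphic to the product of an explicit open polytope and a torus. The polytope is the configuration space of the rods, so the rod picture is exact at finite coupling. The determinant of \cite{OSY}, with its signs, follows as a special case of a formula for the equivariant volume. We also find the exact condition for the walls to exist, and prove the strong coupling duality for all boundary conditions.

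We then establish the same structure for vortices on a sphere, for all $N_c\le N_f$ and all vorticities, without a large area assumption. Their polytope is that of periodic domain-walls. This explains the agreement observed in \cite{OSY} and proves the sphere formula of \cite{MOS}. We use it to find the pressure of the vortex gas at every density, as a sum of $N_c$ Lambert functions.

Several of our tools are standard. Eigenvalues of partial sums of rank-one matrices were used as action variables by Flaschka and Millson \cite{FM}, in a system related to the Gelfand-Tsetlin system \cite{GS}. Polytopes of Gelfand-Tsetlin type also occur for Kronecker moduli spaces \cite{Kal}. We further use Moser's deformation argument \cite{Moser}, the theory of non-intersecting paths \cite{LGV,GK}, and a matrix description of bundles on the sphere of the kind used by Str{\o}mme \cite{Str}.

In section 2 we define the moduli space. In section 3 we reduce the BPS equations to matrix equations and derive the main result. Examples are given in section 4, and the duality is studied in section 5. Section 6 treats the vortices and their thermodynamics, and section 7 contains our conclusions. Two analytic proofs are placed in the appendices.

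\section{Moduli Space and Equivariant Volume}

We write $N=N_c$ and $n=N_f$, with $N\le n$. The fields are a gauge field $A_y$, a Hermitian adjoint scalar $\Sigma$ and an $N\times n$ matrix $H$ with columns $H_j$. On the interval $|y|\le L/2$ they obey
\begin{equation}
\D_y\Sigma=\frac{g^2}{2}\left(c-HH^\dag\right),\qquad
\D_yH+\Sigma H-HM=0,
\label{BPS}
\end{equation}
where $\D_yH=(\partial_y+iA_y)H$, $c>0$, and $M=\diag(m_1,\dots,m_n)$ with $m_1<\dots<m_n$.

A topological sector is given by flavors $A_1<\dots<A_N$ and $B_1<\dots<B_N$ with $A_r\le B_r$. Put $\alpha_r=m_{A_r}$ and $\gamma_r=m_{B_r}$, and let $\alpha,\gamma$ be the corresponding diagonal matrices. The boundary conditions of \cite{OSY} are
\begin{equation}
\begin{aligned}
\Sigma&=\alpha,& H_{rj}&=0\quad (j<A_r)&&\text{at } y=-L/2,\\
\Sigma&=\gamma,& H_{rj}&=0\quad (j>B_r)&&\text{at } y=L/2.
\end{aligned}
\label{BC}
\end{equation}
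The moduli space $\M=\M^{N,n}_{\vec A\to\vec B}$ is the space of solutions modulo gauge transformations which are diagonal at both ends. We set
\begin{equation}
\Lh=\frac{g^2c}{2}L,\qquad D=\sum_{r=1}^N(B_r-A_r).
\end{equation}
We assume throughout that $\Lh$ is {\it regular}, that is, $\Lh\neq\gamma_b-\alpha_a$ for all $a,b$. This excludes finitely many values.

As in \cite{OSY}, the volume is $\int_\M e^\Omega$, where $\Omega$ is induced by
\begin{equation}
\Omega=\int dy\,\Tr\Big[\delta\Sigma\wedge\delta A_y+\frac{ig^2}{2}\,\delta H\wedge\delta H^\dag\Big].
\end{equation}
The phase rotation of the $j$-th flavor has the moment map $Q_j=\frac{g^2}{2}\int dy\,|H_j|^2$. We shall compute the equivariant volume
\begin{equation}
Z_{\vec A\to\vec B}(u)=\int_\M \frac{\Omega^D}{D!}\,\exp\Big(-\sum_{j=1}^nu_jQ_j\Big).
\end{equation}
It is the volume at $u=0$, and in general it determines the joint distribution of the $Q_j$.

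\section{Reduction to Action-Angle Variables}

\subsection{Deformation of BPS equations}

Let us introduce $s=y/L+1/2$, $\ga=LA_y$ and $h=\sqrt{g^2L/2}\,H$, and write $\D$ for the covariant derivative in $s$. Then (\ref{BPS}) is the member $t=L$ of the family
\begin{equation}
\mu_r\equiv\D\Sigma-\Lh+hh^\dag=0,\qquad
\mu_c\equiv\D h+t(\Sigma h-hM)=0 .
\label{family}
\end{equation}
We let $t$ vary in $[0,L]$, keeping $\Lh$ and the boundary conditions fixed, and call the moduli space $\M_t$. The point of this rescaling is that $t$ appears neither in $\mu_r$ nor in
\begin{equation}
\Omega=\int_0^1ds\,\Tr\big[\delta\Sigma\wedge\delta\ga+i\,\delta h\wedge\delta h^\dag\big],
\qquad Q_j=\int_0^1ds\,|h_j|^2 .
\end{equation}

An infinitesimal gauge transformation $v_\epsilon$ has $\delta h=i\epsilon h$, $\delta\Sigma=i[\epsilon,\Sigma]$ and $\delta\ga=-\D\epsilon$. For any variation $w$ which preserves (\ref{BC}), integration by parts gives
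\begin{equation}
\Omega(v_\epsilon,w)=-\int_0^1ds\,\Tr\epsilon\,\delta_w\mu_r .
\label{moment}
\end{equation}
Hence $\Omega$ descends to a closed two-form on the total space $\bigcup_t\M_t$. In Appendix A we prove that this space is a compact manifold with boundary, that $t$ is a submersion with fibers of real dimension $2D$, and that $\Omega$ is non-degenerate on every fiber, including $t=0$.

The kernel of $\Omega$ is therefore spanned by a unique vector field $V$ with $dt(V)=1$. Its flow maps $\M_0$ onto $\M_L$ and preserves $\Omega$, since $\iota_V\Omega=0$ and $d\Omega=0$. If $\xi_j$ generates the $j$-th flavor rotation, then $dQ_j(V)=-\Omega(\xi_j,V)=0$. Thus $\M$ and $\M_0$ are symplectomorphic by a map which preserves every $Q_j$.

At $t=0$ the equations can be integrated. Write $i\ga=G^\dag\partial_sG$, $\tilde\Sigma=G\Sigma G^\dag$ and $\tilde h=Gh$ with $G$ unitary. Then $\tilde h$ is constant and $\tilde\Sigma$ is linear in $s$. We have $\Omega=d\theta$ with $\theta=\int ds\Tr[\Sigma\,\delta\ga-ih^\dag\delta h]$. For $\xi=\delta G\,G^\dag$ one finds $\delta\ga=-iG^\dag(\partial_s\xi)G$, and so
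\begin{equation}
\theta=-i\big[\Tr\tilde\Sigma\xi\big]_0^1
+i\int_0^1ds\,\Tr\big(\partial_s\tilde\Sigma+\tilde h\tilde h^\dag\big)\xi
-i\Tr\tilde h^\dag\delta\tilde h .
\label{theta0}
\end{equation}
The middle term is $i\Lh\int ds\,\delta\log\det G$, which is closed.

We now drop the tilde on $h$ and put $U_-=G(0)$, $U_+=G(1)$. The space $\M_0$ consists of the solutions of
\begin{equation}
X_0-X_n=hh^\dag,\qquad X_0=U_-(\alpha+\Lh)U_-^\dag,\qquad X_n=U_+\gamma U_+^\dag,
\end{equation}
subject to
\begin{equation}
(U_-^\dag h)_{rj}=0\quad(j<A_r),\qquad (U_+^\dag h)_{rj}=0\quad(j>B_r),
\label{BC0}
\end{equation}
modulo a common $U(N)$ rotation and the phases of the columns of $U_\pm$.

\subsection{Chains of rank-one perturbations}
\label{chain}

This subsection applies to Hermitian matrices of any size with $X_0-X_n=hh^\dag$, and will be used again for vortices. Define
\begin{equation}
X_j=X_0-\sum_{l\le j}h_lh_l^\dag ,
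\end{equation}
and let $\Lambda^j=\diag(\lambda^j_1,\lambda^j_2,\dots)$ list its eigenvalues in increasing order. We have
\begin{equation}
\frac{\det(z-X_j)}{\det(z-X_{j-1})}=1+\sum_\lambda\frac{|\Pi_\lambda h_j|^2}{z-\lambda},
\label{residue}
\end{equation}
where the $\Pi_\lambda$ are the spectral projectors of $X_{j-1}$. The residues of the left-hand side are non-negative, with only simple poles, exactly when
\begin{equation}
\lambda^{j-1}_{r-1}\le\lambda^j_r\le\lambda^{j-1}_r .
\label{interlace}
\end{equation}
So these inequalities always hold, and any spectrum which obeys them is produced by some $h_j$. The two spectra fix each norm $|\Pi_\lambda h_j|$. This norm is nonzero exactly when $\lambda$ has a smaller multiplicity in $X_j$ than in $X_{j-1}$. The same statement about the norms holds with $X_j$ and $X_{j-1}$ exchanged.

A frame of $X_j$ is a unitary $U$ with $X_j=U\Lambda^jU^\dag$. We put $\vartheta_j(U)=i\Tr\Lambda^jU^\dag dU$ and write $\simeq$ for equality up to closed forms. Then (\ref{theta0}) becomes
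\begin{equation}
\theta\simeq\vartheta_0(U_-)-\vartheta_n(U_+)-i\sum_{j=1}^nh_j^\dag dh_j .
\label{theta}
\end{equation}

Consider a small open set on which the pattern of equalities among all the $\lambda_r^j$ is constant, so that frames can be chosen smoothly. Choose a frame $U_j$ of $X_j$ in which $h_j$ is real. In this frame $X_{j-1}$ is real symmetric, so it has a frame $U'_{j-1}=U_jO_j$ with $O_j$ real orthogonal. Put
\begin{equation}
\theta_j=\vartheta_{j-1}(U'_{j-1})-\vartheta_j(U_j)-ih_j^\dag dh_j .
\end{equation}
A common moduli-dependent rotation $G$ of $U'_{j-1}$, $U_j$ and $h_j$ changes $\theta_j$ by $i\Tr(X_{j-1}-X_j-h_jh_j^\dag)G^\dag dG=0$. We may therefore evaluate it with $U_j=1$. Since $O_j^TdO_j$ has zero diagonal, $\theta_j=-\frac i2\,d|h_j|^2\simeq0$.

We subtract $\sum_j\theta_j$ from (\ref{theta}) and set $U_0=U_-$, $U'_n=U_+$. This gives
\begin{equation}
\theta\simeq\sum_{j=0}^n\big[\vartheta_j(U_j)-\vartheta_j(U'_j)\big]
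=\sum_{j=0}^n\ \sum_{\lambda\in{\rm spec}\,X_j}\lambda\,d\psi^j_\lambda .
\label{key}
\end{equation}
Here $\psi^j_\lambda$ is the phase of the determinant of the block of $U_j^\dag U_j'$ which belongs to $\lambda$. Suppose that $0<j<n$, that $\lambda^j_r$ is simple with projector $\Pi^j_r$, and that $\Pi^j_r$ annihilates neither $h_j$ nor $h_{j+1}$. Then the phase is, up to a constant,
\begin{equation}
\psi^j_r=\arg\big(h_j^\dag\,\Pi^j_r\,h_{j+1}\big).
\label{angle}
\end{equation}

\subsection{The polytope}
\label{polytope}

We return to the domain-walls. If $j<A_r$, the eigenvectors $r,\dots,N$ of $X_0$ are orthogonal to $h_1,\dots,h_j$ by (\ref{BC0}). They remain eigenvectors of $X_j$, and they remain the highest ones because $X_j\le X_0$. The same reasoning applies at the other end. Hence
\begin{equation}
\lambda^j_r=\alpha_r+\Lh\quad(j<A_r),\qquad \lambda^j_r=\gamma_r\quad(j\ge B_r).
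\label{frozen}
\end{equation}
We call these eigenvalues frozen. The remaining $D$ eigenvalues, with $A_r\le j<B_r$, are called free.

Let $\Po\subset\mathbb R^D$ be the polytope defined by (\ref{interlace}) and (\ref{frozen}). Let $\Po^\circ$ be the subset where every inequality is strict, unless both of its sides are frozen to the same value. The $2N$ frozen values are distinct since $\Lh$ is regular. We denote the preimage of $\Po^\circ$ in $\M_0$ by $\M_0^\circ$.

We first show that the complement of $\M_0^\circ$ has measure zero. It is semialgebraic, so it is enough to show that it has no interior. At each of its points, one of finitely many non-constant affine functions of the free eigenvalues vanishes. If it had an interior, we could find an open set on which one such function vanishes identically and the pattern of equalities is constant. There $\Omega=\sum d\lambda\wedge d\psi$ by (\ref{key}), and the $d\lambda$ span a space of dimension less than $D$. Then $\Omega^D=0$, which contradicts non-degeneracy.

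Over $\Po^\circ$ all spectra are simple. By (\ref{residue}), each of $\Pi_r^{j-1}h_j$ and $\Pi^j_rh_j$ is nonzero exactly when $A_r\le j\le B_r$. In particular, the angle (\ref{angle}) is defined for every free eigenvalue.

We next reconstruct the matrices from a point of $\Po^\circ$ and arbitrary values of the angles. Take $X_0$ diagonal and add the vectors one at a time. When $h_1,\dots,h_j$ are known, (\ref{residue}) fixes $h_{j+1}$ up to the phases of its nonzero components along the eigenvectors of $X_j$. These components are of two kinds.
\begin{itemize}
\item If $A_r\le j<B_r$, the phase is fixed by $\psi^j_r$.
\item If $A_r=j+1$, the eigenvector is an eigenvector of $X_0$ orthogonal to $h_1,\dots,h_j$. The phase is removed by a rotation which leaves the previous data unchanged.
\end{itemize}
Thus a configuration exists and is unique up to $U(N)$. It satisfies (\ref{BC0}): at every step with $j<A_r$ or $j>B_r$, the $r$-th eigenvector is orthogonal to $h_j$ and does not change.

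The map $(\lambda,\psi)$ is therefore a smooth bijection. By (\ref{key}) it pulls back the standard symplectic form to $\Omega$, so it is a symplectomorphism. Transporting it to $t=L$, we arrive at our main result. {\it For every regular $\Lh$, the moduli space has a dense open subset $\M^\circ$ of full measure on which}
\begin{equation}
\M^\circ\cong\Po^\circ\times(\mathbb R/2\pi\mathbb Z)^D,\qquad
\Omega=\sum_{r=1}^N\sum_{j=A_r}^{B_r-1}d\lambda^j_r\wedge d\psi^j_r,\qquad
Q_j=\sum_{r=1}^N\big(\lambda_r^{j-1}-\lambda^j_r\big).
\label{main}
\end{equation}
The last equation is the trace of $X_{j-1}-X_j=h_jh_j^\dag$.

\subsection{Determinant formula}
\label{paths}

Let us draw $n$ horizontal lines, labeled upward by the flavor $j$, with $\lambda$ as the horizontal coordinate. To the color $r$ we assign a path from $(\alpha_r+\Lh,A_r)$ to $(\gamma_r,B_r)$. On the level $j$ it moves left from $\lambda_r^{j-1}$ to $\lambda_r^j$, and then it steps up if $j<B_r$.

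When the paths $r-1$ and $r$ both visit the level $j$, the inequality $\lambda^{j-1}_{r-1}<\lambda^j_r$ says that the first lies to the left of the second. Otherwise $j<A_r$ or $j>B_{r-1}$, and the inequality follows from $\alpha_{r-1}<\alpha_r$ or $\gamma_{r-1}<\gamma_r$. So $\Po^\circ$ is the set of disjoint families of paths in this order, and $Q_j$ is their total length on the level $j$.

Disjoint paths can occur in no other order. To see this we need only that both coordinates of the starting points are non-decreasing in $r$, and likewise for the end points. Take disjoint paths from the starting points $a<a'$ to the end points $b$ and $b'$. The second path starts to the right of the first on their lowest common level. By induction it stays to the right on every common level. If $b'<b$, the last level of the second path is a common level, and its end point lies strictly to the right of the end point $b$. This is a contradiction.

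The Lindstr\"om-Gessel-Viennot lemma \cite{LGV} states that, on a finite acyclic weighted graph, the determinant of the single-path sums equals the sum over vertex-disjoint families, each counted with the sign of its permutation. We apply it to a lattice of horizontal mesh $\nu$, with weight $\nu$ for a vertical step and $e^{-\nu u_j}$ for a horizontal step on the level $j$. As $\nu\to0$, both sides are Riemann sums over polytopes.

A single path from $a$ to $b$ has total length $x_{ab}=\Lh-(m_{B_b}-m_{A_a})$. Its integrated weight is the convolution of the functions $e^{-u_jx}$, $A_a\le j\le B_b$, on the positive half line:
\begin{equation}
{\mathcal T}_{ab}(u)=
\begin{cases}
\displaystyle\oint\frac{d\phi}{2\pi i}\,\frac{e^{\phi x_{ab}}}{\prod_{j=A_a}^{B_b}(\phi+u_j)}&\text{if } B_b\ge A_a\text{ and }x_{ab}>0,\\[3mm]
0&\text{otherwise},
\end{cases}
\end{equation}
where the contour encloses all the poles. With (\ref{main}) we obtain
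\begin{equation}
Z_{\vec A\to\vec B}(u)=(2\pi)^D\det{\mathcal T}(u).
\label{equivariant}
\end{equation}
In particular,
\begin{equation}
\Vol\big(\M^{N,n}_{\vec A\to\vec B}\big)=(2\pi)^D\det_{a,b}\left[\frac{(\Lh-m_{B_b}+m_{A_a})_+^{B_b-A_a}}{(B_b-A_a)!}\right].
\label{volume}
\end{equation}
Here $x_+^e/e!$ means zero when $x<0$ or $e<0$. Eq.~(\ref{volume}) is the value of the contour integral proposed in \cite{OSY}, with the normalization constant $\beta=2\pi$. The signs assumed there are those which cancel the intersecting families of paths.

\section{Examples}

\subsection{Rigid rods and the existence bound}

Rescale the interval to $[0,\Lh]$, and assign to each free eigenvalue the rod
\begin{equation}
\big[\,\Lh+m_j-\lambda^j_r,\ \Lh+m_{j+1}-\lambda^j_r\,\big].
\end{equation}
It represents the wall on which the color $r$ rises from $m_j$ to $m_{j+1}$. The second inequality in (\ref{interlace}) says that the rods of one color lie in order inside the interval, without overlap. The first says that the color $r-1$ reaches $m_j$ only after the color $r$ has left it. These are the rules of the rod approximation \cite{Eto,OSY}. By (\ref{main}) they are exact for the action variables, whatever the shape of the actual profiles.

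The same description tells us when solutions exist:
\begin{equation}
\M^{N,n}_{\vec A\to\vec B}\neq\emptyset\quad\Longleftrightarrow\quad
\Lh>\max_r\,(m_{B_r}-m_{A_r}).
\label{bound}
\end{equation}
Necessity follows from $\lambda^n_r\le\lambda_r^0$ and regularity. For sufficiency, let $\tau^j_r$ be $0$ for $j<A_r$ and $1$ for $j\ge B_r$. In between, let it be a fixed strictly increasing function of $j-r$ with values in $(0,1)$. Since $\tau^j_r\le\tau^{j-1}_{r-1}$, the point $\lambda^j_r=(1-\tau^j_r)(\alpha_r+\Lh)+\tau^j_r\gamma_r$ lies in $\Po^\circ$. The moduli space is then connected, being the closure of $\M^\circ$.

\subsection{Three flavors}
\label{three}

Put $d_{ij}=m_j-m_i$. In the Abelian sector $1\to3$ the polytope is the triangle $m_3\le\lambda_1^2\le\lambda^1_1\le\Lh+m_1$. In the $U(2)$ sector $(1,2)\to(2,3)$ it is
\begin{equation}
m_2\le\lambda_1^1\le\Lh+m_1,\qquad m_3\le\lambda_2^2\le\Lh+m_2,\qquad\lambda^1_1\le\lambda^2_2,
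\end{equation}
so that, under the bound (\ref{bound}),
\begin{equation}
\Vol\big(\M^{2,3}_{(1,2)\to(2,3)}\big)=(2\pi)^2\Big[(\Lh-d_{12})(\Lh-d_{23})-\tfrac12(\Lh-d_{13})_+^2\Big].
\end{equation}

In both sectors the two actions are $Q_1$ and $Q_3$, up to signs and constants. Both moduli spaces are thus compact toric four-manifolds, and by Delzant's theorem \cite{Delzant} they are determined by their polygons:
\begin{center}
\begin{tabular}{c|c|c}
 & $\M^{1,3}_{1\to3}$ & $\M^{2,3}_{(1,2)\to(2,3)}$\\[1mm]\hline
$\max(d_{12},d_{23})<\Lh<d_{13}$ & empty & $\C P^1\times\C P^1$ (rectangle)\\
$\Lh>d_{13}$ & $\C P^2$ (triangle) & $\C P^2$ blown up at two points (pentagon)
\end{tabular}
\end{center}
The topology changes at the value of $\Lh$ where the volume changes its polynomial form.

\section{Duality in General Topological Sectors}

The dual of the sector $\vec A\to\vec B$ is the sector $\overline B\to\overline A$ of the $U(n-N)$ theory, where a bar denotes the complementary set of flavors. The two spaces of section \ref{three} are dual in this sense. For $\Lh>d_{13}$ their Euler numbers are $3$ and $5$. With the boundary conditions (\ref{BC}), the topological equivalence at finite coupling stated in \cite{OSY} therefore fails.

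The duality is restored at strong coupling. Let $S$ be the $n\times n$ matrix with $S_{j,j+1}=1$ and all other entries zero, and let $w=\diag(w_1,\dots,w_n)$. For $A\le B$, the $(A,B)$ entry of $(\phi+w-S)^{-1}$ is $\prod_{j=A}^B(\phi+w_j)^{-1}$. So (\ref{equivariant}) gives
\begin{equation}
z_{\vec A\to\vec B}(w)\equiv\lim_{\Lh\to\infty}(2\pi\Lh)^{-D}Z_{\vec A\to\vec B}(w/\Lh)=\det\big(e^{S-w}\big)_{\vec A,\vec B},
\end{equation}
where the right-hand side is the minor with rows $\vec A$ and columns $\vec B$.

Jacobi's identity for an invertible matrix $F$ reads
\begin{equation}
\det F_{\vec A,\vec B}=(-1)^{\sum_r(A_r+B_r)}\,\det F\ \det (F^{-1})_{\overline B,\overline A}.
\end{equation}
For $F=e^{S-w}$, the inverse is the conjugate of $e^{S+w}$ by $\diag((-1)^j)$. This conjugation cancels the sign, and we find
\begin{equation}
z_{\vec A\to\vec B}(w)=e^{-\sum_jw_j}\,z_{\overline B\to\overline A}(-w).
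\end{equation}
At $w=0$ the leading coefficients of the dual volumes agree in every sector. For general $w$, the limiting distributions of the $Q_j/\Lh$ agree under $Q_j\leftrightarrow\Lh-Q_j$.

\section{T-duality to Vortex on Sphere}

We now consider the vortex equations on a sphere with any metric of area ${\mathcal A}$,
\begin{equation}
\D_{\bar z}H=0,\qquad F=\frac{g^2}{2}\big(c-HH^\dag\big)\,{\rm vol},\qquad\frac1{2\pi}\int\Tr F=k .
\end{equation}
Here $F$ is $i$ times the curvature of a Hermitian bundle $E$ of rank $N$, and $H$ consists of $n$ sections. We put $\A=g^2c{\mathcal A}/4\pi$ and assume that $\A$ is not an integer. The K\"ahler form of the $L^2$ metric on the moduli space $\M_k$ is normalized as
\begin{equation}
\Omega=\frac1{2\pi}\int\Tr\Big[\delta A_1\wedge\delta A_2\,dx^1dx^2+\frac{ig^2}{2}\,\delta H\wedge\delta H^\dag\,{\rm vol}\Big].
\end{equation}

\subsection{Matrix description}

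We use two known results. To state the first, put $\zeta(E)=\A\,{\rm rank}\,E-\deg E$. A holomorphic pair $(E,H)$ is {\it stable} if $\zeta>0$ for every nonzero subbundle, and $\zeta<0$ for every nonzero quotient bundle in which the image of $H$ vanishes. By the Hitchin-Kobayashi correspondence \cite{BDW,OT}, vortices correspond to direct sums of a stable pair and stable bundles with $\zeta=0$. Stable bundles on the sphere have rank one, so none has $\zeta=0$. Hence $\M_k$ is the moduli space of stable pairs. It is smooth where $H^1(E)=0$.

The second result \cite{Bap,OT} gives the K\"ahler class in terms of the universal bundle $\mathbb E$ on $\M_k\times S^2$:
\begin{equation}
[\Omega]=2\pi\Big(\A\,c_1(\mathbb E|_{\M_k\times{\rm pt}})-\int_{S^2}{\rm ch}_2(\mathbb E)\Big).
\label{class}
\end{equation}

We compare $\M_k$ with a finite dimensional K\"ahler quotient $\M'_k$. Take $V_0=\C^k$, $V_1=\C^{k+N}$ and maps $Y_1,Y_2:V_0\to V_1$, $h:\C^n\to V_1$. Impose
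\begin{equation}
Y_1^\dag Y_1+Y_2^\dag Y_2=\A+1,\qquad Y_1Y_1^\dag+Y_2Y_2^\dag+hh^\dag=\A,
\label{quiver}
\end{equation}
and divide by $U(k)\times U(k+N)$. The quotient is compact, and its K\"ahler form is $\Omega'=d\theta$ with
\begin{equation}
\theta=-i\Tr\big(Y_1^\dag dY_1+Y_2^\dag dY_2+h^\dag dh\big).
\label{thetaq}
\end{equation}
The data $V=(V_0,V_1,Y_1,Y_2)$ form a Kronecker module. Put $\zeta(V)=\A\dim V_1-(\A+1)\dim V_0$, and define the stability of $(V,h)$ as above, with submodules and quotient modules. By King's theorem \cite{King}, the solutions of (\ref{quiver}) correspond to direct sums of a stable $(V,h)$ and stable modules with $\zeta=0$.

An indecomposable Kronecker module has dimensions $(l,l+1)$, $(l,l)$ or $(l+1,l)$ \cite{Gant}. The last two types have $\zeta<0$. The first type is $\Gamma(\Oh(l))$ and has $\zeta=\A-l\ne0$. Here
\begin{equation}
\Gamma(E)=\big(H^0(E(-1)),H^0(E)\big),
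\end{equation}
and the $Y_i$ act as multiplication by the homogeneous coordinates. Thus all points of $\M'_k$ are stable, and $\M_k'$ is smooth, of complex dimension
\begin{equation}
D_k=nk+N(n-N).
\end{equation}
On sums of line bundles of non-negative degree, $\Gamma$ is fully faithful and preserves $\zeta$. Its inverse is given by the exact sequence
\begin{equation}
0\to V_0\otimes\Oh(-1)\to V_1\otimes\Oh\to E\to0 .
\label{sequence}
\end{equation}

Let $J=\lfloor\A\rfloor$. We claim that a pair $(E,H)$ is stable exactly when the following two conditions hold, and that $(V,h)$ is stable exactly when it is the image of such a pair under $\Gamma$:
\begin{enumerate}
\item[(i)] $E=\bigoplus_a\Oh(k_a)$ with $0\le k_a\le J$;
\item[(ii)] no nonzero map $E\to\Oh(J)$ annihilates $H$.
\end{enumerate}
Under (i), a subbundle is a sum of $\Oh(l)$ with $l\le J$. A submodule is a sum of $\Gamma(\Oh(l))$ with $l\le J$, because every nonzero combination of $Y_1$ and $Y_2$ is injective on it, which excludes the other two types. So all nonzero subobjects have $\zeta>0$. A nonzero quotient with $\zeta\ge0$ has a summand $\Oh(l)$ or $\Gamma(\Oh(l))$ with $l\le J$. By (ii), the image of $H$ cannot vanish in it. This proves stability.

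Conversely, assume stability. Every summand has $\zeta>0$, which gives $k_a\le J$ and, for modules, the whole of (i). The image of a map violating (ii) would be a quotient with $\zeta>0$ in which $H$ vanishes, so (ii) holds. For bundles, (ii) excludes $k_a<0$, because such a summand has no sections. The claim follows, and (i) also gives $H^1(E)=0$.

Applied to the tautological bundles ${\mathcal V}_0,{\mathcal V}_1$ on $\M_k'$, the sequence (\ref{sequence}) defines a holomorphic bijection $\M'_k\to\M_k$. It is therefore biholomorphic. The same sequence gives $c_1(\mathbb E|_{\M_k\times{\rm pt}})=c_1({\mathcal V}_1)-c_1({\mathcal V}_0)$ and $\int_{S^2}{\rm ch}_2(\mathbb E)=c_1({\mathcal V}_0)$. So (\ref{class}) becomes
\begin{equation}
[\Omega]=2\pi\big(\A\,c_1({\mathcal V}_1)-(\A+1)\,c_1({\mathcal V}_0)\big).
\end{equation}
Now replace $d$ in (\ref{thetaq}) by covariant derivatives on ${\mathcal V}_0$ and ${\mathcal V}_1$, with Hermitian curvatures $F_0$ and $F_1$. The result is a global one-form on $\M'_k$. By (\ref{quiver}), its differential is $\Omega'-\A\Tr F_1+(\A+1)\Tr F_0$. Hence $[\Omega']=[\Omega]$. The segment between these two forms consists of K\"ahler forms, so $\M_k$ and $\M'_k$ are symplectomorphic \cite{Moser}.

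\subsection{Periodic domain-walls}

Put $X_0=\A-Y_2Y_2^\dag$ and $X_n=Y_1Y_1^\dag$. The second equation in (\ref{quiver}) is then $X_0-X_n=hh^\dag$, as for the domain-walls. Let $\kappa_1\le\dots\le\kappa_k$ be the eigenvalues of $Y_1^\dag Y_1$. The first equation gives
\begin{equation}
\Lambda^0=\diag(\kappa_1-1,\dots,\kappa_k-1,\A,\dots,\A),\qquad
\Lambda^n=\diag(0,\dots,0,\kappa_1,\dots,\kappa_k),
\label{periodic}
\end{equation}
and $0\le X_n\le X_0\le\A$ implies $1\le\kappa_i\le\A$. The non-negative matrices $\A-X_j$ and $X_j$ have ranks at most $k+j$ and $k+n-j$. So the frozen eigenvalues are
\begin{equation}
\lambda^j_r=\A\quad(r>k+j),\qquad\lambda^j_r=0\quad(r\le N-n+j).
\label{frozenv}
\end{equation}
Let $\Po_k$ be the polytope defined by (\ref{interlace}), (\ref{periodic}) and (\ref{frozenv}), and define $\Po_k^\circ$ as before. Its coordinates are the free eigenvalues with $1\le j\le n$. Their number is $n(k+N)-N^2=D_k$.

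Write $Y_1^\dag Y_1=R\kappa R^\dag$, where $R$ is unitary with columns $e_i$. Take $Y_1R\kappa^{-1/2}$ as the last $k$ columns of a frame $U_+$ of $X_n$. Take $Y_2R(\A+1-\kappa)^{-1/2}$ as the first $k$ columns of a frame $U_-$ of $X_0$. Then
\begin{equation}
-i\Tr Y_1^\dag dY_1\simeq-\vartheta_n(U_+)+i\Tr\kappa R^\dag dR,\qquad
-i\Tr Y_2^\dag dY_2\simeq\vartheta_0(U_-)-i\Tr\kappa R^\dag dR .
\end{equation}
The terms with $R$ cancel, and (\ref{thetaq}) takes the form (\ref{theta}). Hence (\ref{key}) holds. The argument of section \ref{polytope} shows again that the preimage of $\Po_k^\circ$ is dense and has full measure.

Over $\Po^\circ_k$ every free eigenvalue is simple and is absent from the neighboring spectra. For $0<j<n$ its angle is (\ref{angle}). The terms $j=0$ and $j=n$ of (\ref{key}) combine into an angle conjugate to $\kappa_i$,
\begin{equation}
\psi_i=\arg\big(h_n^\dag Y_1e_i\,e_i^\dag Y_2^\dag h_1\big).
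\label{anglev}
\end{equation}

To reconstruct the matrices, we first bring $Y_2$ to diagonal form, which leaves the symmetry $U(1)^k\times U(N)$. The factor $U(1)^k$ removes the phases of $h_1$ along the free eigenvectors of $X_0$. At each step, the remaining part of $U(N)$ removes the direction of the component of $h_{j+1}$ in the eigenspace $\lambda=\A$ of $X_j$. The component in the kernel of $X_j$ vanishes, and the other phases are fixed by (\ref{angle}). Finally, $Y_1Y_1^\dag$ and $Y_1^\dag Y_1$ determine $Y_1$ up to $k$ phases, which are fixed by (\ref{anglev}). Thus, on a dense open subset of full measure,
\begin{equation}
\M_k^\circ\cong\Po_k^\circ\times(\mathbb R/2\pi\mathbb Z)^{D_k},\qquad\Omega=\sum d\lambda\wedge d\psi .
\label{mainv}
\end{equation}

By section \ref{paths}, $\Po_k^\circ$ is the set of disjoint families of $k+N$ paths, up to a set of measure zero. The starting points are $(\kappa_i-1,1)$ and $(\A,a)$. The end points are $(0,n-N+b)$ and $(\kappa_i,n)$. Here $1\le a,b\le N$. Let us join the point $\lambda$ on the level $n$ to the point $\lambda-1$ on the level $1$. The pieces combine into $N$ disjoint color lines with total winding number $k$. This is the rod polytope for flavors which are repeated periodically, with a mass shift of one unit per period. It is the T-dual picture of \cite{Eto,OSY}, with the boundary condition $(1,\dots,N)\to(n-N+1,\dots,n)$.

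The $r$-th piece is continued by the $(r-N)$-th piece. So the line which starts at $a$ ends at $b\equiv a+k$ mod $N$. This permutation has the sign $\varepsilon^k$, where $\varepsilon=(-1)^{N-1}$. The graph is still acyclic, and we apply the lemma of \cite{LGV} with the weight $\varepsilon q$ for each winding. Every disjoint family then has the weight $q^k$. A single line with winding number $w$ has length $\A-w$ and $nw+n-N+b-a$ vertical steps. We obtain
\begin{equation}
\Xi(q)\equiv\sum_{k\ge0}q^k\,\frac{\Vol(\M_k)}{(2\pi)^{D_k}}
=\det_{a,b}\left[\sum_{w\ge0}(\varepsilon q)^w\frac{(\A-w)_+^{\,nw+n-N+b-a}}{(nw+n-N+b-a)!}\right].
\label{Xi}
\end{equation}

For $n=N$, the expansion of this determinant is the signed sum over windings which was assigned to the cylinder in \cite{OSY}. Its agreement with the sphere therefore holds for all $N$ and $k$. For example, the coefficient of $q^2$ at $N=n=2$ and $\A>2$ is
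\begin{equation}
\frac{(\A-1)^4+(\A-2)^4}{12}-\frac{\A(\A-2)^3}{6}=\frac12\A^2-\frac53\A+\frac{17}{12}.
\end{equation}
If the entries of (\ref{Xi}) are written as contour integrals, one recovers the sphere formula of \cite{MOS}, apart from the factor $N!$ which was corrected in \cite{OSY}.

\subsection{Equation of state}

In the moduli space approximation, the classical partition function of $k$ vortices at temperature $T$ is $({\rm const}\cdot T)^{D_k}e^{-2\pi ck/T}\Vol(\M_k)$. Since $D_k$ is linear in $k$, the grand partition function is $\Xi(q)$, up to a factor independent of the area. Here $q>0$ is a rescaled fugacity. The pressure $P$ and the density $\rho$ are given by
\begin{equation}
P=\frac{g^2c}{4\pi}\,T\,p,\qquad p=\lim_{\A\to\infty}\frac{\log\Xi(q)}{\A},\qquad\rho=\lim_{\A\to\infty}\frac{\langle k\rangle}{\A}.
\end{equation}

In Appendix B we prove that $p$ is the sum of the $N$ roots of $\phi^ne^\phi=\varepsilon q$ with the largest real parts. Since $\log\Xi$ is convex in $\log q$ and its limit is differentiable, $\rho=q\,dp/dq$. The exact equation of state is therefore
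\begin{equation}
p=\sum_{a=1}^N\phi_a,\qquad\rho=\sum_{a=1}^N\frac{\phi_a}{\phi_a+n},\qquad
\phi_a=n\,W\!\left(\frac{q^{1/n}}{n}\,e^{i\pi(2a-N-1)/n}\right),
\label{EOS}
\end{equation}
where $W$ is the principal branch of the Lambert function, $We^W=z$ \cite{W}.

The arguments of $W$ never meet the negative axis. So $p$ is analytic for all $q>0$, and the gas has no phase transition. By convexity and analyticity, $\rho$ increases strictly with $q$, from $0$ to the Bradlow density $N$. As $q\to\infty$ we have $\phi_a/\log q\to1$, and hence
\begin{equation}
p\sim\frac{nN^2}{N-\rho}\qquad(\rho\to N).
\end{equation}
For $N=1$, (\ref{EOS}) reduces to the known law $p=n\rho/(1-\rho)$ \cite{Manton,Eto}.

At low density we insert $W(z)=\sum_{m\ge1}(-m)^{m-1}z^m/m!$. For local vortices, $n=N$, the sum over $a$ keeps only the terms $m=Nl$. This gives all the cluster coefficients:
\begin{equation}
p=\sum_{l\ge1}(-1)^{l-1}\frac{N\,l^{Nl-1}}{(Nl)!}\,q^l,\qquad q<(N/e)^N .
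\end{equation}
For $N=2$ the series is $q-\frac23q^2+\frac{27}{40}q^3-\frac{256}{315}q^4+\cdots$. It agrees with the coefficient of $\A$ in $\log\Xi$ formed from the four polynomials listed in \cite{OSY}. In the virial expansion $p=\rho+b_2\rho^2+b_3\rho^3+\cdots$ we find
\begin{equation}
b_2=\frac{(2N-2)!!}{(2N-1)!!},\qquad
b_3=4b_2^2-\frac{2N\,3^{3N-1}\,[(N-1)!]^3}{(3N)!}.
\end{equation}
The value of $b_2$ is the one obtained on the torus in \cite{Eto}. For $N=2$, $b_3=77/180$.

For semi-local vortices, $N<n$, the terms with $m<n$ carry the factor $\sin(\pi mN/n)/\sin(\pi m/n)$. When $n\ge3$ this gives
\begin{equation}
p=n\rho+n\tan\frac{\pi}{n}\cot\frac{\pi N}{n}\,\rho^2+O(\rho^3).
\end{equation}
The first correction is negative for $N>n/2$, although there is no static force. Under $N\to n-N$ the above factor is multiplied by $(-1)^{m-1}$, so the virial series of dual theories obey
\begin{equation}
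p_{n-N}(\rho)=-p_N(-\rho)+O(\rho^n).
\end{equation}
At a fixed number of vortices per unit area, $\rho$ is proportional to $1/g^2$. To this order, the duality therefore extends away from strong coupling if the sign of $g^2$ is formally reversed.

\section{Conclusion and Discussion}

We have shown that the moduli spaces of domain-walls on an interval and of vortices on a sphere are, apart from sets of measure zero, products of a polytope and a torus. In both cases the actions are the eigenvalues along a chain of rank-one perturbations. The interlacing of these eigenvalues is the origin of the exclusion rules of the rods and of the signs in the determinant of \cite{OSY}. It has also given us the equivariant volume (\ref{equivariant}), the existence bound (\ref{bound}) and the equation of state (\ref{EOS}).

Our statements concern the symplectic structure. For the walls we have used the definition $\int e^\Omega$ of the volume and have not studied a metric. The actions are defined through a deformation, and we do not claim that the geodesic motion conserves them. The T-duality which we have proved relates vortices on the sphere to the polytope of periodic walls. We have not analyzed the vortex equations on a cylinder with boundaries.

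It would be interesting to extend the construction to surfaces of higher genus. We expect (\ref{EOS}) to be independent of the genus, as in the Abelian case \cite{MN}. The agreement of $b_2$ with the torus value supports this, but our proof covers only the sphere.

\appendix

\section{Smoothness of Deformed Moduli Spaces}

We prove here the properties of the family (\ref{family}) which were used in section 3.1.

\paragraph{Compactness.}
Pass to $\ga=0$ by a transformation $G$ with $G(0)=1$. Modulo gauge transformations which are trivial at both ends, a solution is specified by $G(1)\in U(N)$ and the allowed entries of $h(0)$. The trace of $\mu_r=0$ gives
\begin{equation}
\int_0^1ds\,\Tr hh^\dag=N\Lh+\Tr\alpha-\Tr\gamma .
\end{equation}
Hence $\partial_s\Sigma$ is bounded in $L^1$, and $\Sigma$ is uniformly bounded. Then $h$ solves a linear equation with bounded coefficients and has a bounded $L^2$ norm, so it is uniformly bounded too. The equations now bound the derivatives. All bounds are uniform in $t\in[0,L]$, so the set of solutions is compact.

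\paragraph{Free action.}
Suppose that a gauge transformation other than the identity fixes a solution. One of its eigenbundles has an eigenvalue different from $1$. This bundle is parallel, invariant under $\Sigma$ and orthogonal to every $h_j$. On it $\D\Sigma=\Lh$, so $\gamma_b=\alpha_a+\Lh$ for some $a,b$. This contradicts regularity.

\paragraph{Transversality and non-degeneracy.}
Consider the linearization $w\mapsto(\delta_w\mu_r,\delta_w\mu_c)$ at a solution. We take $\delta\ga\in L^2$ and $\delta\Sigma,\delta h$ in the Sobolev space $H^1$, preserving (\ref{BC}). This is a first order ordinary differential operator in $(\delta\Sigma,\delta h)$, so its range in $L^2$ is closed and has finite codimension.

Let $v$ be a solution of the linearized equations which is $\Omega$-orthogonal to all such solutions. Since the range is closed, there are a Hermitian matrix $\Phi(s)$ and an $n\times N$ matrix $\chi(s)$ with
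\begin{equation}
\Omega(v,w)=\int_0^1ds\,\big[\Tr\Phi\,\delta_w\mu_r+2\,{\rm Re}\Tr\chi\,\delta_w\mu_c\big]\qquad\text{for all }w.
\label{multiplier}
\end{equation}
An element $(\Phi,\chi)$ of the cokernel satisfies the same identity with $v=0$. We treat the two cases together. Since (\ref{multiplier}) contains first order differential equations for $\Phi$ and $\chi$, they lie in $H^1$ and have boundary values.

Put $K=h\chi$ and $\eta=-\D\chi+t(\chi\Sigma-M\chi)$. Using (\ref{moment}) and integrating by parts, we find $v=v_{-\Phi}+v'$, where $v'$ has the components
\begin{equation}
\delta'\Sigma=i(K-K^\dag),\qquad\delta'\ga=-t(K+K^\dag),\qquad\delta'h=-i\eta^\dag .
\end{equation}
The boundary terms require
\begin{equation}
\chi_{jr}(0)=0\quad(j\ge A_r),\qquad\chi_{jr}(1)=0\quad(j\le B_r).
\label{chiBC}
\end{equation}

A gauge variation solves the linearized differential equations for any boundary values of its parameter. Hence $\delta'\mu_c=0$. We multiply this equation by $\chi$, take the trace and integrate. Since $i\delta'\ga+t\delta'\Sigma=-2itK^\dag$, we obtain
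\begin{equation}
\big[\Tr\chi\,\delta'h\big]_0^1=i\int_0^1ds\,\big(|\eta|^2+2t|K|^2\big).
\end{equation}
Now $\delta'h=\delta_vh+i\Phi h$, and $\Tr\chi\,\delta_vh$ vanishes at both ends. Therefore
\begin{equation}
\int_0^1ds\,\big(|\eta|^2+2t|K|^2\big)=\big[\Tr\Phi K\big]_0^1 .
\label{energy}
\end{equation}

By (\ref{BC}) and (\ref{chiBC}), $K$ is strictly upper triangular at $s=0$ and strictly lower triangular at $s=1$. At either end, $\delta_v\Sigma=0$ means $[\Phi,\Sigma]=K-K^\dag$. It follows that
\begin{equation}
\Tr\Phi K\big|_{s=0}=\sum_{r<r'}\frac{|K_{rr'}|^2}{\alpha_{r'}-\alpha_r}\ge0,\qquad
\Tr\Phi K\big|_{s=1}=\sum_{r>r'}\frac{|K_{rr'}|^2}{\gamma_{r'}-\gamma_r}\le0 .
\end{equation}
The right-hand side of (\ref{energy}) is thus non-positive, and $\eta=0$.

Each row of $\chi$ now satisfies $\D\chi_j=t\chi_j(\Sigma-m_j)$, so $\partial_s(\chi_jh_l)=t(m_l-m_j)\chi_jh_l$. The product $\chi_jh_l$ vanishes at $s=0$ if $l\le j$, and at $s=1$ if $l\ge j$. Hence $\chi h=0$ everywhere.

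Suppose that $\chi_j\ne0$. Then it has no zeros, and we can define $\langle\Sigma^m\rangle=\chi_j\Sigma^m\chi_j^\dag/|\chi_j|^2$. From $\mu_r=0$ and $\chi h=0$ we get
\begin{equation}
\partial_s\langle\Sigma\rangle=\Lh+2t\big(\langle\Sigma^2\rangle-\langle\Sigma\rangle^2\big)>0 .
\end{equation}
But (\ref{chiBC}) implies $\langle\Sigma\rangle>m_j$ at $s=0$ and $\langle\Sigma\rangle<m_j$ at $s=1$. This contradiction shows that $\chi=0$.

Thus $v=v_{-\Phi}$, and $\Phi$ is diagonal at the ends because $[\Phi,\Sigma]=0$ there. So $v$ is pure gauge, which proves non-degeneracy. If $v=0$, the freeness of the action gives $\Phi=0$, so the linearization is surjective.

\paragraph{Manifold structure.}
The conditions at $s=1$ are $N^2+2\sum_r(n-B_r)$ real equations for the $N^2+2\sum_r(n-A_r+1)$ real variables $(G(1),h(0))$. They depend smoothly on $t$. To see that their differential is surjective, choose any variation of the fields which preserves the conditions at $s=0$ and has a prescribed defect at $s=1$. Subtract from it a variation which preserves all of (\ref{BC}) and has the same $(\delta\mu_r,\delta\mu_c)$. The difference solves the linearized equations and has the prescribed defect.

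The solutions therefore form a compact manifold on which $t$ is a submersion. Dividing by the free action of the residual group $U(1)^N\times U(1)^N$, we obtain fibers of dimension $2D$.

\section{Large Area Limit of Grand Partition Function}

We fix $q>0$. The entries of (\ref{Xi}) are the derivatives $f^{(N-1+a-b)}(\A)$ of
\begin{equation}
f(\A)=\sum_{w\ge0}(\varepsilon q)^w\frac{(\A-w)_+^{\,nw+n-1}}{(nw+n-1)!}.
\end{equation}
Its Laplace transform is $1/\Delta(\phi)$, where $\Delta(\phi)=\phi^n-\varepsilon qe^{-\phi}$.

We first locate the zeros of $\Delta$. They are symmetric under complex conjugation, and only finitely many lie in any right half plane. A zero $\phi=x+iy$ with $y\ge0$ is characterized by
\begin{equation}
|\phi|=q^{1/n}e^{-x/n},\qquad\Theta\equiv y+n\arg\phi\in\pi(N-1)+2\pi\mathbb Z .
\end{equation}
The first equation defines a curve with at most one point above each $x$. Its rightmost point is a positive number $x_0$, where $\Theta=0$. Along the curve $d\phi=i\phi\,d\Theta/(\phi+n)$, so that
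\begin{equation}
\frac{dx}{d\Theta}=-\frac{ny}{|\phi+n|^2}<0\qquad(y>0).
\end{equation}
As we move left from $x_0$, the curve either returns to the negative real axis, where $\Theta=n\pi$, or continues with $\Theta\to\infty$. In both cases $\Theta$ passes monotonically through $[0,n\pi)$.

Since $N\le n$, the rightmost zeros are the points of this arc with $\Theta=\pi(N-1),\pi(N-3),\ldots\ge0$, together with their conjugates. There are $N$ of them, and all other zeros have strictly smaller real parts. On the arc $(\phi/n)e^{\phi/n}=q^{1/n}e^{i\Theta/n}/n$. By continuation from $\Theta=0$, these $N$ zeros are the $\phi_a$ in (\ref{EOS}). They are simple, because a multiple zero can occur only at $\phi=-n$.

We next invert the Laplace transform. For $\A>1$, the terms $w=0,1$ of $f$ are given by the residue at the origin of $e^{\A\phi}(\phi^{-n}+\varepsilon qe^{-\phi}\phi^{-2n})$. The remaining terms have the transform $q^2e^{-2\phi}/(\phi^{2n}\Delta)$. Even after multiplication by $\phi^l$ with $l\le2N-2$, it is $O(|\phi|^{-n-2})$ in vertical strips. We may therefore shift the inversion contour to any line ${\rm Re}\,\phi=-\omega<0$ free of zeros. The pole at the origin cancels the terms $w=0,1$, and we find
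\begin{equation}
f^{(l)}(\A)=\oint_C\frac{d\phi}{2\pi i}\,\frac{\phi^l\,e^{\A\phi}}{\Delta(\phi)}+O(e^{-\omega\A}),
\end{equation}
where $C$ encloses the zeros with ${\rm Re}\,\phi>-\omega$.

The contour term is $O(e^{x_0\A})$. Writing $\phi^{N-1+a-b}=\phi^{a-1}\phi^{N-b}$ and expanding the determinant, we obtain two Vandermonde factors:
\begin{equation}
\Xi=\frac1{N!}\oint_C\prod_{a=1}^N\frac{dz_a}{2\pi i}\,\frac{e^{\A z_a}}{\Delta(z_a)}\prod_{a\ne b}(z_a-z_b)
+O\big(e^{((N-1)x_0-\omega)\A}\big).
\end{equation}
A residue vanishes if two variables are placed at the same simple zero. The largest exponent thus arises only when the $z_a$ are a permutation of $\phi_1,\dots,\phi_N$. Taking $\omega$ large enough, we conclude that
\begin{equation}
\Xi=\frac{\prod_{a\ne b}(\phi_a-\phi_b)}{\prod_a\Delta'(\phi_a)}\,
\exp\Big(\A\sum_{a=1}^N\phi_a\Big)\,\big(1+O(e^{-\omega'\A})\big)
\end{equation}
for some $\omega'>0$. The prefactor is nonzero and independent of $\A$. This proves $p=\sum_a\phi_a$.

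\begin{thebibliography}{99}

\bibitem{Manton} N.~S.~Manton, Nucl.\ Phys.\ B {\bf 400} (1993) 624.

\bibitem{MN} N.~S.~Manton and S.~M.~Nasir, Commun.\ Math.\ Phys.\ {\bf 199} (1999) 591 [hep-th/9807017].

\bibitem{MOS} A.~Miyake, K.~Ohta and N.~Sakai, ``Volume of Moduli Space of Vortex Equations and Localization,'' arXiv:1105.2087; ``Moduli space volume of vortex and localization,'' arXiv:1111.4333.

\bibitem{OSY} K.~Ohta, N.~Sakai and Y.~Yoshida, ``Localization Method for Volume of Domain-Wall Moduli Spaces,'' arXiv:1303.4961.

\bibitem{INOS} Y.~Isozumi, M.~Nitta, K.~Ohashi and N.~Sakai, Phys.\ Rev.\ D {\bf 70} (2004) 125014 [hep-th/0405194].

\bibitem{OT} C.~Okonek and A.~Teleman, ``K\"ahler classes on universal moduli spaces and volumina of Quot spaces,'' arXiv:1312.6295.

\bibitem{OS} K.~Ohta and N.~Sakai, ``Higgs and Coulomb Branch Descriptions of the Volume of the Vortex Moduli Space,'' arXiv:1811.03824.

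\bibitem{Eto} M.~Eto, T.~Fujimori, M.~Nitta, K.~Ohashi, K.~Ohta and N.~Sakai, Nucl.\ Phys.\ B {\bf 788} (2008) 120 [hep-th/0703197].

\bibitem{FM} H.~Flaschka and J.~Millson, ``Bending flows for sums of rank one matrices,'' math/0108191.

\bibitem{GS} V.~Guillemin and S.~Sternberg, J.\ Funct.\ Anal.\ {\bf 52} (1983) 106.

\bibitem{Kal} E.~Kalashnikov, ``A toric degeneration of Kronecker moduli spaces,'' arXiv:2410.19961.

\bibitem{Moser} J.~Moser, Trans.\ Amer.\ Math.\ Soc.\ {\bf 120} (1965) 286.

\bibitem{LGV} B.~Lindstr\"om, Bull.\ London Math.\ Soc.\ {\bf 5} (1973) 85; I.~Gessel and G.~Viennot, Adv.\ Math.\ {\bf 58} (1985) 300.

\bibitem{GK} I.~Gessel and C.~Krattenthaler, Trans.\ Amer.\ Math.\ Soc.\ {\bf 349} (1997) 429.

\bibitem{Str} S.~A.~Str{\o}mme, ``On parametrized rational curves in Grassmann varieties,'' Lecture Notes in Math.\ {\bf 1266} (Springer, 1987) 251.

\bibitem{Delzant} T.~Delzant, Bull.\ Soc.\ Math.\ France {\bf 116} (1988) 315.

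\bibitem{BDW} S.~B.~Bradlow, J.\ Diff.\ Geom.\ {\bf 33} (1991) 169; A.~Bertram, G.~Daskalopoulos and R.~Wentworth, J.\ Amer.\ Math.\ Soc.\ {\bf 9} (1996) 529.

\bibitem{Bap} J.~M.~Baptista, Nucl.\ Phys.\ B {\bf 844} (2011) 308 [arXiv:1003.1296].

\bibitem{King} A.~D.~King, Quart.\ J.\ Math.\ {\bf 45} (1994) 515.

\bibitem{Gant} F.~R.~Gantmacher, {\it The Theory of Matrices}, Vol.~2 (Chelsea, 1959), Chapter XII.

\bibitem{W} R.~M.~Corless, G.~H.~Gonnet, D.~E.~G.~Hare, D.~J.~Jeffrey and D.~E.~Knuth, Adv.\ Comput.\ Math.\ {\bf 5} (1996) 329.

\end{thebibliography}

\end{document}
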